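\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\W{\mathbf{W}}
\def\X{\mathfrak{X}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rank 2 local systems in abelian covers]{Rank 2 local systems in abelian covers and finite reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix a variety $Y$ over a curve $X$ and study the Zariski dense rank 2 local systems occurring in the first relative cohomology of all the abelian covers of $Y$. Once the local monodromies are prescribed, we prove that all but finitely many of them belong to finitely many explicit families, attached to finite complex reflection groups on a twice-punctured elliptic curve. Each such family is infinite, and the simplest one is due to Lam and Litt. Applying the residue theorem to an isomonodromic Hamiltonian, we then show that each family has a unipotent singular point. Consequently, on a compact curve of any genus, only finitely many non-singular local systems occur. This confirms, for abelian covers of an arbitrary fixed variety, a finiteness property predicted by Lam.
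\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a compact Riemann surface and $X^\circ\subset X$ the complement of a finite set. A local system on $X^\circ$ is of geometric origin when, over a dense open set, it is a subquotient of the cohomology of a family of algebraic varieties. We are interested in those of rank $2$ whose projective monodromy is Zariski dense in $\PGL(\C)$, and we count them up to projective equivalence. They all come from the first cohomology of abelian schemes \cite{CS}. The dimension of these schemes is not bounded in advance, so Deligne's finiteness theorem \cite{De87} does not say whether there are finitely many of them.

{\bf Genus two and beyond.}
Suppose that $X^\circ=X$ has genus $2$. The only unstable flat rank $2$ bundles with trivial determinant are then the $16$ Gunning bundles, whose place in the moduli space is described by Heu and Loray in \cite{HL}. A non-unitary variation of Hodge structure of rank $2$ must live on one of them. Lam \cite{Lam} deduced finiteness in genus $2$ from this rigidity, and predicted finiteness on every curve, the conjugacy classes at the punctures being fixed. In higher genus, variations of Hodge structure move in families and the argument breaks down. The isomonodromic method of Landesman and Litt \cite{LaLi} applies only to very general curves.

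With punctures, the prediction is in fact false: Lam and Litt \cite{LL} construct an infinite family on the four-punctured sphere. They keep the family of varieties fixed and twist its cohomology by torsion characters. In other words, they pass to abelian covers. All infinite families known to us arise in this way. Our purpose is to find all the counterexamples that first cohomology groups of abelian covers can provide, and to decide whether one of them lives on a compact curve.

{\bf Reflection families.}
Let $E$ be an elliptic curve and $V$ an irreducible local system on $E\setminus\{0,p\}$, of any rank, with finite monodromy and with complex reflections as local monodromies. For each character $\psi$ of $\pi_1(E)$, the intersection cohomology of $V\otimes\psi$ has dimension $2$. Letting $p$ move, we obtain in Section \ref{SecRef} rank $2$ local systems $\W_\psi$ on a curve which does not depend on $\psi$. We call this collection a \emph{reflection family}. For $V$ of rank $1$, we recover the Riemann--Wirtinger integrals \cite{MW,GP} and, as a special case, the Lam--Litt family.

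{\bf Classification and finiteness.}
Fix a dominant morphism $f:Y\to X$ from a smooth connected quasi-projective variety, and an integer $r$. Let $U$ range over all local systems on $Y$ of rank at most $r$ with finite monodromy. The case $r=1$ is that of abelian covers, with arbitrary ramification along the boundary of $Y$. Consider the Zariski dense rank $2$ subquotients of the $R^1f_*U$ having prescribed projective local monodromies. Our main result, Theorem \ref{ThmMain}, is the following.
\begin{itemize}
\item \emph{Up to finitely many exceptions and a finite base change, they are pulled back from finitely many reflection families.}
\item \emph{They are finite in number unless one of the prescribed local monodromies is a non-trivial unipotent. In particular, only finitely many of them extend to the compact curve $X$.}
\end{itemize}
Conversely, every reflection family does contain infinitely many local systems of geometric origin with the same local monodromies (Corollary \ref{CorInf}). No assumption is made on the genus or on the moduli of $X$.

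This falls short of the full prediction of Lam for compact curves. Every local system in question occurs in degree one for some $Y$, but our bound depends on $Y$, and we do not treat higher degrees.

{\bf Irreducibility.}
The main step of the classification, in Section \ref{SecAb}, shows that the twisted cohomology of a simple piece of the family is generically irreducible, unless it is degenerate in an obvious way. A rank $2$ constituent then forces the Euler characteristic to be $2$. We combine Hodge theory with the Tannakian formalism of Kr\"amer and Weissauer \cite{KW}, and compute monodromy invariants as Lawrence and Sawin do in \cite{LS}. Characters ramified along the boundary are handled in Section \ref{SecApp}, using a theorem of Esnault and Kerz \cite{EK} and a weight argument. Finite reflection groups were first related to the classification of rank $2$ local systems of geometric origin through middle convolution; see Lam, Landesman and Litt \cite{LLL} and the references there.

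{\bf Isomonodromic deformations.}
A reflection family has a unipotent singularity when the two punctures can collide in such a way that the two reflections cancel. We must show that this always happens. The deformation of $V$ is an algebraic solution of an elliptic Schlesinger system \cite{KS}. The underlying bundle remains stable, so the Hamiltonian has poles only at collisions. In Section \ref{SecSum} we compute its residues by the scaling argument of Jimbo \cite{Ji}. The resulting sum rule is in the spirit of the formulae of \cite{KKZ,EKZ} for degrees of Hodge bundles. In Section \ref{SecDeg} we average it over Galois conjugates and compare it with the Shephard--Todd list.

\section{Preliminaries on local systems}\label{SecPre}

We fix here our notation and collect the standard facts used later. Coefficients are complex unless otherwise stated. For a connected variety $Y$ we put $\Char(Y)=\Hom(\pi_1(Y),\C^*)$, and $L_\chi$ is the local system of the character $\chi$. A \emph{constituent} is an irreducible subquotient.

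\subsection{Classes}
A \emph{class} on an affine curve $X^\circ$ is a conjugacy class of homomorphisms $\pi_1(X^\circ)\to\PGL(\C)$ with Zariski dense image. Classes form a smooth Zariski open subset $\X(X^\circ)$ of the character variety, with tangent space $\HH^1(X^\circ,\ad W)$ at $W$. A rank $2$ local system is \emph{dense} if its projectivization defines a class. We identify classes which agree after shrinking $X^\circ$.

A Zariski dense subgroup of $\PGL(\C)$ has trivial centralizer. Hence pulling back by a non-constant map of curves is injective on classes.

Given $f:Y\to X$ and a local system $U$ on $Y$, we say that a class \emph{occurs in $U$} if it is the class of a dense rank $2$ constituent of $R^1f_*U$ over a dense open subset of $X$.

\subsection{Unitary local systems on curves}
Let $U$ be a local system on the complement $j:C^\circ\hookrightarrow C$ of finitely many points in a compact curve of genus $g$, with local monodromies $u_i$. We put $\IH^k(U)=\HH^k(C,j_*U)$. The Euler characteristic of $j_*U$ is $-e(U)$, where
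\begin{equation}\label{Euler}
e(U)=(2g-2)\,\mathrm{rank}(U)+\sum_i\mathrm{rank}(u_i-1).
\end{equation}

Assume that $U$ is unitary. Let $\mathcal U$ be a Deligne extension, whose residual eigenvalues at each puncture lie in a half-open interval of length one. A subbundle $F\subset\mathcal U$ inherits $\mathrm{rank}(F)$ of these eigenvalues at each puncture, and we denote their total sum by $s(F)$. Then
\begin{equation}\label{MSineq}
\deg F+s(F)\le0.
\end{equation}
Equality holds for $F=\mathcal U$. The inequality is strict if $U$ is irreducible and $0\ne F\ne\mathcal U$ (see \cite{MS}).

\subsection{Perverse sheaves on abelian varieties}\label{SecPerv}
Let $A$ be an abelian variety. A property holds for \emph{most} $\chi\in\Char(A)$ if it holds outside a finite union of torsion cosets of subgroups $\Char(A/B)$, with $B\neq0$ an abelian subvariety. For a complex $P$ on $A$, we write $\omega_\chi(P)=\HH^0(A,P\otimes L_\chi)$. We shall use the following facts.

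\begin{enumerate}
\item[(P1)] If $P$ is perverse and of geometric origin, then $\HH^i(A,P\otimes L_\chi)=0$ for $i\ne0$ and most $\chi$. Thus $\dim\omega_\chi(P)$ is the Euler characteristic $e(P)$ for most $\chi$ (see \cite{KW,Sch}).
\item[(P2)] Let $P$ be a semisimple perverse sheaf and let $\chi$ satisfy this vanishing. For the convolution product $*$, and modulo sheaves of Euler characteristic zero, $P$ generates a semisimple Tannakian category with fibre functor $\omega_\chi$. The dual $P^\vee$ is the pull-back of the Verdier dual by $-1$. If $P$ is simple, a skyscraper sheaf $\delta_b$ is a summand of $P*P^\vee$ only when $P$ is invariant under translation by $b$, and then at most once (see \cite{KW}).
\item[(P3)] Let $g:\widetilde Z\to A$ be generically finite onto its image, with $\widetilde Z$ smooth and projective. Then $g_*\omega_{\widetilde Z}$ is a direct sum of sheaves $\beta\otimes q^*\mathcal G$. Here $\beta$ is a torsion line bundle, $q:A\to A/B$ is the quotient by an abelian subvariety, and $\mathcal G\ne0$ is M-regular; in particular, $\mathcal G$ has sections after any twist by $\mathrm{Pic}^0(A/B)$ (see \cite{CJ}). By Krull--Schmidt, direct summands of $g_*\omega_{\widetilde Z}$ have the same property.
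\end{enumerate}

\section{Reflection families}\label{SecRef}

In this section we construct the families appearing in the classification and compute their local monodromy.

\subsection{Reflection curves}
Let $E$ be an elliptic curve and $p\in E\setminus\{0\}$. A \emph{reflection system} is an irreducible local system $V$ on $E\setminus\{0,p\}$, with finite monodromy group $G\subset\mathrm U(m)$, whose local monodromies $r_1$ at $0$ and $r_2$ at $p$ satisfy $\mathrm{rank}(r_i-1)=1$. The image of $r_i-1$ is the \emph{root line} of $r_i$. Since $r_1r_2$ is a commutator, we have
$$\det r_1=e^{2i\pi\alpha}\quad\text{and}\quad\det r_2=e^{-2i\pi\alpha}\qquad\text{with}\quad0<\alpha<1.$$

When $p$ moves, $V$ follows by isotopy. As $G$ is finite, only finitely many isomorphism classes appear over each $p$. They form a connected finite \'etale cover $H^\circ\to E\setminus\{0\}$, with completion
$$\pi:H\longrightarrow E.$$
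We call $H$ a \emph{reflection curve}, and we write $V_h$ for the reflection system given by $h\in H^\circ$.

The $V_h$ are the restrictions of a single local system with finite monodromy on the surface $\{(h,z)\in H^\circ\times E\mid z\ne0,\pi(h)\}$. Indeed, $\pi_1(H^\circ)$ is free, and it suffices to choose an intertwiner of determinant one for each free generator. The resulting group is finite, because it normalizes the irreducible group $G$ and its determinants lie in a finite set.

For every $\psi\in\Char(E)$, the system $V_h\otimes L_\psi$ is irreducible and non-trivial. By (\ref{Euler}), the spaces
$$\W_{\psi,h}:=\IH^1(V_h\otimes L_\psi)$$
form a rank $2$ local system $\W_\psi$ on $H^\circ$, depending algebraically on $\psi$. Its projectivization is independent of our choices, by Schur's lemma. If $\psi$ is torsion, then $\W_\psi$ is a direct summand of the first cohomology of a family of projective curves, and is therefore semisimple. The collection $(\W_\psi)_{\psi\in\Char(E)}$ is the \emph{reflection family} of $H$.

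\subsection{Collisions}
The points of $H\setminus H^\circ$ will be called \emph{collisions}. Near a collision, $0$ and $p$ lie in a small disc $\Delta$, and we choose $r_1$ and $r_2$ so that $r_1r_2$ is the monodromy along $c=\partial\Delta$. There are two cases.
\begin{itemize}
\item The collision is \emph{degenerate} if the two root lines coincide, or equivalently if $r_1r_2=1$.
\item Otherwise the root lines span a plane. If $r_1r_2v=v$, then $r_2v-v=r_1^{-1}v-v$ lies on both root lines, so $v$ is fixed by $r_1$ and $r_2$. The eigenvalues of $r_1r_2$ on the plane are therefore $e^{\pm2i\pi\theta}$, for a rational number $0<\theta\le\frac12$, the \emph{angle} of the collision.
\end{itemize}

\begin{prop}\label{PropLoc}
Let $H$ be a reflection curve.
\begin{enumerate}
\item[(a)] The morphism $\psi\mapsto\P\W_\psi$ from $\Char(E)$ to the $\PGL$-character variety is finite. It remains so after pulling back by a non-constant map of curves.
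\item[(b)] At a non-degenerate collision, the local monodromy of $\P\W_\psi$ has finite order, bounded independently of $\psi$.
\item[(c)] At a degenerate collision, the local monodromy of $\P\W_\psi$ is a non-trivial unipotent, except for finitely many $\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be the exponent of $G$ and put $\mathcal K=j_*(V\otimes L_\psi)$.

(a) Let $\gamma\in\pi_1(E)$ be primitive. Cut $E$ along two circles parallel to $\gamma$ into two annuli, each containing one puncture. If $\psi(\gamma)^n\ne1$, then $\mathcal K$ has no cohomology on the circles, and $\HH^1(E,\mathcal K)$ is the sum of two lines, one for each annulus. Move $p$ around its annulus $n$ times. This preserves $V$, and so defines a loop in $H^\circ$. Up to a common scalar, it acts by $1$ on the first line and by $\psi(\gamma)^{\pm n}$ on the second. The function $\tr^2/\det$ of this loop is thus $\psi(\gamma)^n+2+\psi(\gamma)^{-n}$, and the formula extends to all $\psi$ by continuity. Taking for $\gamma$ the two elements of a basis proves finiteness. After a pull-back, we use powers of the same loops.

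(b) Here $\HH^0(\Delta,\mathcal K)=\HH^0(c,\mathcal K)$ has dimension $m-2$, and $\HH^1(\Delta,\mathcal K)=0$. By Mayer--Vietoris, $\HH^1(E,\mathcal K)$ injects into $\HH^1(E\setminus\Delta,\mathcal K)$. The $n$-th power of the Dehn twist along $c$ preserves $V$ and acts trivially on the latter space.

(c) Now $\mathcal K$ is trivial along $c$, and the local monodromy is the Dehn twist $T$ along $c$. By the Picard--Lefschetz formula, $T-1$ is, up to sign, the composition
$$\HH^1(E,\mathcal K)\stackrel{\mathrm{res}}{\longrightarrow}\HH^1(c,\mathcal K)\simeq\HH^0(c,\mathcal K)\stackrel{\partial}{\longrightarrow}\HH^1(E,\mathcal K),$$
where $\partial$ is the Mayer--Vietoris map. Its square is zero. Outside $\Delta$, the system $V$ is a sum of characters of $\pi_1(E)$. Hence, for all but finitely many $\psi$, neither $\mathcal K$ nor its dual has a section on $E\setminus\Delta$. The kernel of $\partial$ is then the hyperplane fixed by $r_1$, and $\mathrm{res}\neq0$ by duality. Finally, $\mathrm{res}$ factors through $\HH^1(\Delta,\mathcal K)$, so its image is the root line. Thus $T\ne1$.
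\end{proof}

\begin{rem}
Take $m=1$ and $\alpha=1/n$. Then $H=E$, the map $\pi$ is multiplication by $n$, and the $n^2$ collisions are all degenerate. For $n=2$, the punctures can be placed at $\pm u$, and $V$ is, up to a character, the local system of $\sqrt{\wp(z)-\wp(u)}$. This is the family of \cite{LL}, pulled back by $u\mapsto\wp(u)$.
\end{rem}

\section{The isomonodromic Hamiltonian}\label{SecSum}

We now derive a numerical constraint on a reflection curve without degenerate collision. For a collision $h$, we denote by $k_h$ the ramification index of $\pi$ and by $\theta_h$ the angle.

\begin{prop}\label{PropSum}
If no collision of $H$ is degenerate, then
\begin{equation}\label{SumRule}
\frac1{\deg\pi}\sum_{h\in H\setminus H^\circ}k_h\,\theta_h(1-\theta_h)=\Big(1-\frac1m\Big)\alpha(1-\alpha).
\end{equation}
\end{prop}

The proof occupies the rest of the section.

\subsection{A holomorphic $1$-form on $H^\circ$}
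Let $\mathcal V_h$ be the Deligne extension of $V_h$ with residual eigenvalues in $\left]-1,0\right]$. Its residues $R_1$ at $0$ and $R_2$ at $p=\pi(h)$ have rank one, with traces $-\alpha$ and $\alpha-1$. Hence $\deg\mathcal V_h=1$. By (\ref{MSineq}), a proper subbundle has degree $<1$. Therefore \emph{$\mathcal V_h$ is stable for every $h\in H^\circ$}.

The bundle $\mathfrak s=\mathfrak{sl}(\mathcal V_h)$ thus has no sections, and no $\HH^1$ by Riemann--Roch. By the K\"unneth formula, $\mathfrak s\boxtimes\mathfrak s$ has no cohomology on $E\times E$. It therefore has a unique meromorphic section $K$ whose only pole is simple, along the diagonal, with residue the Casimir element $\Omega$ of the trace form. In a flat coordinate and a local trivialization of $\mathcal V_h$,
$$K(z,w)=\frac{\Omega}{z-w}+K^{\mathrm{reg}}(z,w).$$
By uniqueness, $K$ changes sign when the two factors are exchanged. In particular, the tensor $K^{\mathrm{reg}}(z,z)$ is antisymmetric. Moreover, $K$ varies holomorphically in any holomorphic family of stable bundles.

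Using the trace pairing on each factor, we define a holomorphic $1$-form on $H^\circ$ by
$$\Theta=\big\langle K(p,0),R_2\otimes R_1\big\rangle\,\mathrm dp.$$
This is the Hamiltonian form of the elliptic Schlesinger system. We shall show that it has at most a simple pole at a non-degenerate collision, with residue
\begin{equation}\label{Residue}
k_h\left[\Big(1-\frac1m\Big)\alpha(1-\alpha)-\theta_h(1-\theta_h)\right].
\end{equation}
Proposition \ref{PropSum} then follows from the residue theorem on $H$.

\subsection{The limit bundle}
Fix a non-degenerate collision of angle $\theta$. Let $V_0$ be the local system on $E\setminus\{0\}$ which agrees with $V$ outside $\Delta$.

We claim that $V_0$ is irreducible. Otherwise it is the sum of two non-zero local systems. On each of them, $r_1r_2$ is a commutator and has determinant $1$. Since $r_1r_2$ has only two eigenvalues different from $1$, it is trivial on one summand. This summand is then fixed pointwise by $r_1$ and $r_2$, and so is $G$-invariant, which is impossible.

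Let $\mathcal V_0$ be the Deligne extension of $V_0$ with residue
$$B=\mathrm{diag}(-\theta,\ \theta-1,\ 0,\ldots,0).$$
It has degree $1$, and it is stable by (\ref{MSineq}).

\subsection{The local model}
The restriction of $V$ to $\Delta$ is the sum of a trivial system and of a rank $2$ system. View the latter as a unitary local system on $\P^1\setminus\{0,1,\infty\}$. Take its Deligne extension with residual eigenvalues $\{0,-\alpha\}$, $\{0,\alpha-1\}$ and $\{\theta,1-\theta\}$ respectively. It has degree $0$, and by (\ref{MSineq}) its line subbundles have degree at most $1-\theta<1$. It is thus the trivial bundle. After adding the trivial system again, we get a Fuchsian system
$$\mathrm d+\Big(\frac{B_1}{w}+\frac{B_2}{w-1}\Big)\mathrm dw,\qquad B_1+B_2=B,$$
where the $B_i$ are supported in the upper $2\times2$ block. In this block the eigenvalues of $B$ differ by $1-2\theta<1$. Hence there is a fundamental solution $\Phi(w)w^{-B}$ on $|w|>1$, where $\Phi(w)-1=O(1/w)$ is holomorphic and supported in the same block.

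Let $t$ be the coordinate of $p$. Substitute $w=z/t$ and apply the gauge transformation $t^{-B}$. We obtain a system on $\Delta$ with constant monodromy, with residues $R_i=t^{-B}B_it^{B}$ at $0$ and $t$, and with fundamental solution
$$g_t(z)z^{-B},\qquad g_t(z)=t^{-B}\Phi(z/t)\,t^B.$$
In other words, $\mathcal V_h$ is obtained from $\mathcal V_0$ by regluing the disc $\Delta$ with the transition matrix $g_t$. Near $\partial\Delta$ we have $g_t=1+O(|t|^{2\theta})$, and $g_t$ is holomorphic in a root of $t$. The $\mathcal V_h$ thus form, together with $\mathcal V_0$, a holomorphic family of stable bundles trivialized over $\Delta$. In this trivialization, $K^{\mathrm{reg}}$ and its derivatives remain bounded near $(0,0)$ as $t\to0$.

We have $R_1+R_2=B$ and $R_i=O(|t|^{2\theta-1})$. By antisymmetry, $K^{\mathrm{reg}}(0,0)$ annihilates $R_1\otimes R_1$. Therefore
$$\big\langle K^{\mathrm{reg}}(t,0),R_2\otimes R_1\big\rangle=\big\langle K^{\mathrm{reg}}(0,0),B\otimes R_1\big\rangle+O(|t|^{4\theta-1})=o(1/t).$$
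On the other hand,
$$\langle\Omega,R_2\otimes R_1\rangle=\tr(R_1R_2)-\frac{\alpha(1-\alpha)}m$$
and
$$\tr(R_1R_2)=\tfrac12\big(\tr B^2-\alpha^2-(1-\alpha)^2\big)=\alpha(1-\alpha)-\theta(1-\theta).$$
Since $\mathrm dt/t$ has residue $k_h$ on $H$, this proves (\ref{Residue}) and Proposition \ref{PropSum}.\qed

\section{Degenerate collisions}\label{SecDeg}

We prove here that the hypothesis of Proposition \ref{PropSum} is never satisfied. The infinite series of reflection groups reduce to curves of genus $2$, and the sum rule takes care of the exceptional groups.

\subsection{Covers of genus two}

\begin{lem}\label{LemCover}
Let $\varphi:C\to E$ be a connected cover with exactly two branch points $0$ and $p$, whose local monodromies are transpositions.
\begin{enumerate}
\item[(a)] By moving $p$, we can reach a collision at which every lift of $c=\partial\Delta$ is a closed curve homologous to zero in $C$.
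\item[(b)] Suppose that the normal subgroup generated by the two transpositions is not abelian. Then we can reach a collision at which their product has order $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Factor $\varphi$ as $C\to E'\to E$, where $E'\to E$ is \'etale and $C\to E'$ is surjective on fundamental groups, of degree $d\ge2$. In case (b), we have $d\geq3$. A path leading to a collision on $E'$ can be perturbed so as to avoid the other preimages of $0$. We may therefore assume that $E'=E$.

By the theorem of Gabai and Kazez \cite{GK}, two simply branched covers between given closed oriented surfaces, of the same degree and surjective on fundamental groups, differ by a homeomorphism of the source and an isotopy of the target. Composing the isotopy with translations keeps one branch point at $0$. It is thus enough to exhibit one cover of each kind, with monodromy group $\mathfrak S_d$.

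For (a), send the generators of the handle to $(1\,2\cdots d-1)$ and to the identity, and both punctures to $(d-1\ \ d)$. The annulus lying over $\Delta$ separates the $d$-th sheet from the others, and the remaining lifts of $c$ bound discs. For (b), send the generators of the handle to $(1\,2\cdots d)$ and $(1\,2)$. Their commutator is a $3$-cycle, which we write as a product of two transpositions.
\end{proof}

\subsection{Averaging over Galois conjugates}
For $n\ge2$, let $\mu(n)$ be the mean of $\theta(1-\theta)$ over the fractions $\theta\in\left]0,1\right[$ with exact denominator $n$. M\"obius inversion gives
$$\mu(n)=\frac16-\frac{\prod_{\ell\mid n}(1-\ell)}{6\,n\,\phi(n)},$$
where $\ell$ runs over primes and $\phi$ is Euler's function. Thus
$$\mu(2)=\tfrac14,\quad\mu(3)=\tfrac29,\quad\mu(4)=\tfrac3{16},\quad\mu(5)=\tfrac15,\quad\text{and}\quad\mu(n)\ge\tfrac5{36}\ \text{ for all }n.$$

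The Galois conjugates of $V$ are reflection systems with the same curve $H$. Assume that no collision is degenerate, and let $n_h$ be the order of $r_1r_2$ at the collision $h$. Averaging (\ref{SumRule}) over the conjugates, we get
\begin{equation}\label{Averaged}
\frac1{\deg\pi}\sum_hk_h\,\mu(n_h)=\kappa,\qquad\text{where}\quad\kappa:=\Big(1-\frac1m\Big)\cdot\big(\text{mean of }\alpha(1-\alpha)\big).
\end{equation}
Note that $\sum_hk_h=\deg\pi$ and that $\kappa\le\frac14(1-\frac1m)$.

\subsection{Existence of a degenerate collision}

\begin{thm}\label{ThmDeg}
Every reflection curve has a degenerate collision.
\end{thm}

\begin{proof}
We use induction on $m$. For $m=1$, all collisions are degenerate.

\emph{Imprimitive groups.} Suppose that $V=\varphi_*V'$, where $\varphi:C\to E$ is a connected cover of degree $>1$, \'etale outside $\{0,p\}$. Then $e(V')=e(V)=2$, and $C$ has genus $1$ or $2$ by (\ref{Euler}).

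If the genus is $1$, then $\varphi$ is \'etale and $V'$ is a reflection system of smaller rank. A path leading to a degenerate collision of $V'$, perturbed so as to avoid the other preimages of $0$, leads to a degenerate collision of $V$.

If the genus is $2$, then $V'$ has rank one and extends to $C$. The cover $\varphi$ is then ramified over both punctures, and simply so by Riemann--Hurwitz. At the collision given by Lemma \ref{LemCover}(a), $V'$ is trivial along all the lifts of $c$. Hence $r_1r_2=1$.

\emph{Primitive groups.} Assume now that $G$ is primitive and $m\ge2$. Let $N$ be the normal subgroup generated by $r_1$ and $r_2$. By Clifford's theorem, its representation is isotypic. It is even irreducible, because $N$ contains a reflection. If $N$ had a unique system of imprimitivity, then $G$ would preserve it. By the Shephard--Todd classification \cite[Chapters 2 and 8]{LT}, one of the following therefore holds:
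\begin{itemize}
\item $m=2$;
\item $N$ is $G(3,3,3)$ or $G(2,2,4)$;
\item $N$ is one of the exceptional groups $G_{23},\ldots,G_{37}$;
\item $N=\mathfrak S_{m+1}$ with $m\geq4$.
\end{itemize}

In the last case, $G$ acts on $N$ by automorphisms preserving the transpositions, hence by inner automorphisms. This gives a homomorphism $G\to\mathfrak S_{m+1}$ which is the identity on $N$. Lemma \ref{LemCover}(a), applied to the corresponding cover, provides a collision with $r_1r_2=1$.

In the other cases, suppose that no collision is degenerate. Table \ref{TableST} gives the possible orders $n_h$. For reflections of order $2$, they are read from the angles of the root line systems in \cite{LT}. Reflections of higher order occur in rank $\ge3$ only in $G_{25}$, $G_{26}$ and $G_{32}$, and they have order $3$. Unit roots $v_1,v_2$ of two such reflections, on distinct lines, satisfy $|\langle v_1,v_2\rangle|^2\in\{0,\frac13\}$. Computing the trace of $r_1r_2$ gives
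$$\sin^2(\pi\theta)=\big(1-|\langle v_1,v_2\rangle|^2\big)\sin^2(\pi\alpha),$$
so that $\theta\in\{\frac13,\frac14\}$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m$ & $N$ & order of $r_i$ & $n_h$ & $\mu(n_h)$ & $\kappa$\\
\hline
$2$ & any & any & any & $\ge5/36$ & $\le1/8$\\
\hline
$3$ & $G(3,3,3)$, $G_{23},\ldots,G_{27}$ & $2$ or $3$ & $\le5$ & $\ge3/16$ & $\le1/6$\\
\hline
$4$ & $G_{32}$ & $3$ & $3,4$ & $\ge3/16$ & $1/6$\\
\hline
$4$ & $G(2,2,4)$, $G_{30}$ & $2$ & $2,3,5$ & $\ge1/5$ & $3/16$\\
\hline
$4$ & $G_{28}$, $G_{29}$, $G_{31}$ & $2$ & $2,3,4$ & $\ge3/16$ & $3/16$\\
\hline
$5$ to $8$ & $G_{33},\ldots,G_{37}$ & $2$ & $2,3$ & $\ge2/9$ & $\le7/32$\\
\hline
\end{tabular}
\medskip
\caption{The two sides of the averaged sum rule.}\label{TableST}
\end{table}

In every row but one we have $\mu(n_h)>\kappa$ for all $h$, which contradicts (\ref{Averaged}). In the remaining row, (\ref{Averaged}) forces $n_h=4$ at every collision. The quotients of $G_{28}$, $G_{29}$ and $G_{31}$ by their largest normal $2$-subgroups are $\mathfrak S_3\times\mathfrak S_3$, $\mathfrak S_5$ and $\mathfrak S_6$, with the reflections mapping onto the transpositions (see \cite{LT}). An automorphism of one of these quotients which preserves the set of transpositions is induced by a permutation of the letters. Hence $G$ acts on $6$, $5$ or $6$ letters, and $r_1,r_2$ act by transpositions. Their product is even on each orbit, so both are supported in the same orbit. Lemma \ref{LemCover}(b), applied to this orbit, gives a collision at which $3$ divides $n_h$. This is a contradiction.
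\end{proof}

\begin{cor}\label{CorInf}
Every reflection family contains infinitely many classes of geometric origin with the same local monodromies, one of which is a non-trivial unipotent.
\end{cor}

\begin{proof}
By Theorem \ref{ThmDeg} and Proposition \ref{PropLoc}(c), for all but finitely many torsion $\psi$, the semisimple local system $\W_\psi$ has a non-trivial unipotent in its projective monodromy. It is then dense. These $\psi$ give infinitely many classes by part (a) of the proposition, and finitely many collections of local conjugacy classes by parts (b) and (c).
\end{proof}

\section{Twists by the characters of an abelian variety}\label{SecAb}

Let $f:Y\to X$ be a dominant morphism from a smooth connected quasi-projective variety. In this section, we classify the classes obtained from characters which are unramified along the boundary of $Y$.

\begin{thm}\label{ThmAb}
Let $U$ be a local system on $Y$ with finite monodromy, and let $a:Y\to A$ be a morphism to an abelian variety. There exist a finite branched cover $X'\to X$ and finitely many non-constant maps $X'\to H_i$ to reflection curves with the following property. Among the classes occurring in $U\otimes a^*L_\chi$, for $\chi\in\Char(A)$ torsion, all but finitely many become on $X'$ the pull-back of a member of the reflection family of some $H_i$.
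\end{thm}

We argue by induction on $\dim A$, the case $A=0$ being trivial. A torsion coset $\chi_0\cdot\Char(A/B)$ is covered by the induction hypothesis, applied to $U\otimes a^*L_{\chi_0}$ and $A/B$. It is thus enough to deal with \emph{most} torsion $\chi$. We shrink $X^\circ$ and make finite base changes freely.

\subsection{Reduction to curves in $A$}\label{SecRed}
There is nothing to prove if $\dim Y=1$. By the Lefschetz theorem for quasi-projective varieties, the $\HH^1$ of a general fibre, with any local coefficients, injects into that of a general linear curve section. We may thus assume that $Y$ is a surface. After base change and shrinking, we may assume that it is a topologically locally trivial family of connected punctured curves $Y_x$. For coefficients with finite monodromy, the quotient $\HH^1/\IH^1$ has finite monodromy over $X^\circ$. Hence all dense constituents lie in $\IH^1$, which is a direct summand of the first cohomology of a family of projective curves.

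If $a$ is constant on the fibres, twisting by $\chi$ does not change the projective monodromy, and we are done. Otherwise, push $U$ forward to a dense open subset of the image of $(f,a)$. After a base change, the fibres and the total space have the same finite monodromy group. The irreducible summands are then irreducible on the fibres.

We are reduced to a family $P=(P_x)_{x\in X^\circ}$ of simple perverse sheaves on $A$, of the following form. Each $P_x$ is the intersection complex of an irreducible local system $U_x$ on an open subset of an irreducible curve $C_x\subset A$, and the $U_x$ come from a local system with finite monodromy on the total space. We must study the local systems $M_\chi$ on $X^\circ$ with fibres
$$\omega_\chi(P_x)=\IH^1(U_x\otimes L_\chi).$$
For most $\chi$, their rank is $e(P):=e(U_x)$. For torsion $\chi$, they are polarizable variations of Hodge structure of types $(1,0)$ and $(0,1)$.

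We may assume that $e(P)>0$. The group of translations preserving $P_x$ is then finite. Suppose that it is non-trivial for uncountably many $x$. Then a fixed torsion point $b\ne0$, of order $n$ say, preserves $P_x$ for uncountably many $x$. Let $q:A\to A/\langle b\rangle$ be the quotient. Since $\langle b\rangle$ is cyclic, these $P_x$ descend along $q$. Thus $q_*P_x$ is a sum of $n$ simple sheaves of Euler characteristic $e(P)/n$. Every torsion character of $A$ is pulled back from a torsion character of $A/\langle b\rangle$, so we may replace $P$ by the summands of $q_*P$. By a second induction, on $e(P)$, we may therefore assume:
\begin{equation}\label{NoStab}
\text{for very general $x$, no non-zero translation preserves $P_x$.}
\end{equation}

\subsection{Hodge types}
By Saito's decomposition theorem \cite{Sa}, the complex $Q_x=P_x*P_x^\vee$ is a sum of shifts of simple perverse sheaves underlying polarizable complex Hodge modules.

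\begin{lem}\label{LemHodge}
Let $T$ be a simple perverse summand of $Q_x$ with $e(T)>0$, which is not a skyscraper sheaf. For most torsion $\chi$, the Hodge structure $\omega_\chi(T)$ has at least two Hodge types.
\end{lem}

\begin{proof}
Suppose first that $C_x$ is a translate of an elliptic curve $E\subset A$. Then $T$ is the intersection complex of an irreducible polarizable variation of Hodge structure $\mathbb T$ on an open subset of $E$. Since $e(T)>0$, some local monodromy of $\mathbb T$ is non-trivial. Let $i_0\le i_1$ be the smallest and largest indices of its Hodge filtration. Let $\mathcal F$ be the subbundle defined by $F^{i_1}$ in the Deligne extension with residual eigenvalues in $\left]-1,0\right]$. By \cite{Zu,Sa},
$$F^{i_1+1}\,\IH^1(\mathbb T\otimes L_\chi)=\HH^0(E,\mathcal F\otimes L_\chi\otimes\Omega^1_E).$$
The degree of $\mathcal F$ is at least its parabolic degree, which is positive if $i_0<i_1$. If $i_0=i_1$, the degree of $\mathcal F$ is minus the sum of the residual eigenvalues, which is positive again. So $\mathcal F\otimes L_\chi$ has sections, and the index $i_1+1$ occurs in $\omega_\chi(T)$. The same argument for the dual shows that $i_0$ occurs.

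Otherwise, the difference map $C_x\times C_x\to A$ is finite over the complement of finitely many points, and its image is a surface $Z$. Hence $T$ is the intersection complex of an irreducible local system $\mathbb T$ with finite monodromy on an open subset of $Z$. Let $g:\widetilde Z\to Z$ be an equivariant smooth projective model of the Galois cover trivializing $\mathbb T$. Let $\mathcal F$ be the non-zero summand of $g_*\omega_{\widetilde Z}$ corresponding to $\mathbb T$. The $(2,0)$-part of $\omega_\chi(T)$ is $\HH^0(A,\mathcal F\otimes L_\chi)$.

Take a summand $\beta\otimes q^*\mathcal G$ of $\mathcal F$ as in (P3), and suppose that $d=\dim B>0$. Since $\mathcal F$ is torsion-free on $Z$, this summand has support $Z$. So $Z$ is $B$-invariant, and $R^dq_*(\mathcal F\otimes\beta^{-1})$, which contains $\mathcal G$, is non-zero at a general point of $q(Z)$. Its fibre there is the top-degree cohomology of $\mathbb T\otimes\beta^{-1}$ on the corresponding $B$-coset, that is, the space of monodromy coinvariants. By irreducibility, $\mathbb T\otimes\beta^{-1}$ is trivial on general $B$-cosets. Thus $T\otimes\beta^{-1}$ is pulled back from $A/B$, and $e(T)=0$, contrary to our assumption.

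Therefore $B=0$, and the type $(2,0)$ occurs. Applying this to the dual, we see that the type $(0,2)$ occurs as well.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{PropIrr}
Assume $(\ref{NoStab})$. For most torsion $\chi$, if $M_\chi$ has a constituent with infinite monodromy, then $M_\chi$ is irreducible.
\end{prop}

\begin{proof}
Such a constituent is defined over a ring of algebraic integers, so one of its Galois conjugates is not unitary. The family $P$ has finitely many conjugates, and so does any torsion coset. We may therefore assume that the constituent itself is not unitary.

Let us first compute the commutant of the monodromy. The $Q_x$ are the fibres of a semisimple complex on $X^\circ\times A$. After shrinking $X^\circ$, it is a sum of shifts of complexes $R_j$, with $R_j[1]$ simple perverse, and with perverse fibres forming a topologically locally trivial family. Let $\mathrm{pr}:X^\circ\times A\to A$ be the projection. By (P1), used twice, the $\pi_1(X^\circ)$-invariants in $\omega_\chi(R_{j,x})$ are, for most $\chi$,
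$$\HH^0(X^\circ\times A,R_j\otimes L_\chi)=\omega_\chi\big({}^p\mathcal H^0(R\mathrm{pr}_*R_j)\big).$$
By \cite[4.2.6]{BBD}, $\mathrm{pr}^*\,{}^p\mathcal H^0(R\mathrm{pr}_*R_j)$ is the largest subobject of $R_j$ pulled back from $A$. It is therefore $0$ or $R_j$. Fix a very general $x$. We conclude that there is a perverse summand $R$ of $Q_x$ such that, for most $\chi$,
$$\mathcal E:=\End_{\pi_1(X^\circ)}(M_\chi)=\omega_\chi(R)\ \subset\ \omega_\chi(Q_x)=\End\big(\omega_\chi(P_x)\big).$$

Next, we claim that \emph{if $R'$ is a summand of $R$ and $\omega_\chi(R')$ consists of classes of type $(0,0)$, then $\dim\omega_\chi(R')\le1$}. Indeed, let $T$ be a simple summand of $R'$ with $e(T)>0$. The $T$-isotypic part of $Q_x$ contributes a tensor product of Hodge structures $\omega_\chi(T)\otimes J$, where $J$ is the multiplicity space. For some $v\ne0$ in $J$, the subspace $\omega_\chi(T)\otimes v$ is of type $(0,0)$. Taking a non-zero Hodge component of $v$, we see that $\omega_\chi(T)$ has a single type. By Lemma \ref{LemHodge}, $T$ is a skyscraper sheaf. By (P2) and (\ref{NoStab}), $T=\delta_0$, and it occurs at most once. This proves the claim.

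By \cite{De87}, we can write $M_\chi=\bigoplus_iS_i\otimes J_i$, where the $S_i$ are variations of Hodge structure on distinct irreducible local systems and the $J_i$ are constant Hodge structures. Then $\mathcal E=\bigoplus_i\End(J_i)$, and the centre of $\mathcal E$ is of type $(0,0)$. The Tannaka group of (P2) acts on $\End(\omega_\chi(P_x))$ by conjugation. It preserves $\mathcal E=\omega_\chi(R)$, and hence its centre. The centre is thus $\omega_\chi(R')$ for a summand $R'$ of $R$. By the claim, it has dimension one, so $M_\chi=S_1\otimes J_1$.

Since $S_1$ is not unitary, it has at least two Hodge types. As $M_\chi$ has only two, $J_1$ has a single type. The whole algebra $\mathcal E$ is then of type $(0,0)$, and the claim gives $\mathcal E=\C$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmAb}}
By Proposition \ref{PropIrr}, for most torsion $\chi$, a dense rank $2$ constituent of $M_\chi$ is the whole of $M_\chi$. We may thus assume that $e(U_x)=2$. The normalization of $C_x$ has positive genus, so (\ref{Euler}) leaves three possibilities.
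\begin{itemize}
\item The genus is $2$, and $U_x$ has rank one and no singular point. The Jacobian is isogenous to the abelian subvariety generated by $C_x-C_x$, which does not depend on $x$. By Torelli's theorem, the family of normalizations is isotrivial.
\item The curve $C_x$ is a translate of a fixed elliptic curve $E\subset A$, and $U_x$ has one singular point.
\item The curve $C_x$ is a translate of a fixed elliptic curve $E\subset A$, and $U_x$ has two singular points, at which the local monodromies are reflections.
\end{itemize}
In the last two cases, after a base change, we translate one singular point to the origin. This only twists $M_\chi$ by a local system of rank one. In the third case, let $p(x)$ be the other singular point.

In the first two cases, and in the third when $p$ is constant, the covers trivializing $U_x\otimes L_\chi$ form an isotrivial family. Then $M_\chi$ has finite monodromy and is not dense.

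In the remaining case, $x\mapsto(p(x),U_x)$ is a non-constant map from $X^\circ$ to a reflection curve. By Schur's lemma, $\P M_\chi$ is the pull-back of $\P\W_\psi$, where $\psi$ is the restriction of $\chi$ to $\pi_1(E)$.\qed

\section{Application to abelian covers}\label{SecApp}

We now allow arbitrary ramification along the boundary of $Y$, and prove the results announced in the introduction.

\subsection{The finiteness theorem}

\begin{thm}\label{ThmMain}
Let $f:Y\to X$ be a dominant morphism from a smooth connected quasi-projective variety to a smooth projective curve, and let $r\ge1$. Let $X^\circ\subset X$ be an affine open set over which $f$ is a topological fibration. Prescribe a conjugacy class in $\PGL(\C)$ at each point of $X\setminus X^\circ$. Let $\mathcal S$ be the set of classes which have these local monodromies and occur in some local system on $Y$ with finite monodromy and rank at most $r$.
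\begin{enumerate}
\item[(a)] There exist a finite branched cover $X'\to X$ and finitely many non-constant maps $X'\to H_i$ to reflection curves, such that all but finitely many elements of $\mathcal S$ become on $X'$ the pull-back of a member of the reflection family of some $H_i$.
\item[(b)] If no prescribed local monodromy is a non-trivial unipotent, then $\mathcal S$ is finite. In particular, only finitely many classes which occur extend to $X$.
\end{enumerate}
\end{thm}

For instance, given polynomials $f_1,\ldots,f_s\in\C(X)[u]$, the theorem applies simultaneously to all the curves $y^n=f_1^{a_1}\cdots f_s^{a_s}$, with arbitrary $n$ and $a_i$.

\subsection{Arithmetic subsets of the character torus}
Fix a prime $\ell$ and an isomorphism $\C\simeq\overline\Q_\ell$. Let $k\subset\C$ be a finitely generated field of definition of our data. Call $\chi\in\Char(Y)$ \emph{integral} if its values are $\ell$-adic units. Integral characters are characters of the geometric \'etale fundamental group, so $\mathrm{Gal}(\bar k/k)$ acts on them.

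\begin{thm}[Esnault--Kerz \cite{EK}]\label{ThmEK}
Let $Y$ be smooth and let $S\subset\Char(Y)$ be Zariski closed, with a Galois-stable set of integral points. Then each irreducible component of $S$ containing an integral point is a torsion coset of a subtorus. The Lie algebra of this subtorus is $\Lambda\otimes\C$ for a mixed Hodge substructure $\Lambda\subset\HH^1(Y,\Q)$.
\end{thm}

The Galois group also acts on the classes in $\X(X^\circ)$ with $\ell$-adically bounded image. Both actions are by local $\ell$-adic analytic isomorphisms, since they are induced by isomorphisms of deformation spaces. At a fixed point, the action on the tangent space is the usual action on \'etale cohomology.

\subsection{Proof of Theorem \ref{ThmMain}}
Part (b) follows from part (a). Indeed, each map $X'\to H_i$ is surjective, so its image contains a degenerate collision by Theorem \ref{ThmDeg}. By Proposition \ref{PropLoc}(c), all but finitely many members of the family have a non-trivial unipotent local monodromy on $X'$. An element of $\PGL(\C)$ with a non-trivial unipotent power is itself a non-trivial unipotent.

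Let us prove (a). By Jordan's theorem, and since $\pi_1(Y)$ is finitely generated, all the local systems under consideration become sums of torsion characters on a single finite \'etale cover of $Y$. Passing to this cover is injective on the $\HH^1$ of the fibres. We may thus assume that $r=1$. We may also assume that the prescribed local monodromies are quasi-unipotent, for otherwise $\mathcal S$ is empty. After enlarging $k$, they are preserved by the Galois action.

Let $\mathcal D\subset\Char(Y)\times\X(X^\circ)$ be the set of pairs $(\chi,W)$ such that $W$ occurs in $L_\chi$ and has the prescribed local monodromies. Its projection to $\Char(Y)$ has finite fibres. The set $\mathcal D$ is constructible. Indeed, over the geometric generic point of any irreducible subvariety of $\Char(Y)$, we can choose a composition series of $R^1f_*L_\chi$. It specializes to a composition series over a finite cover of a dense open subset, and we conclude by Noetherian induction.

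Let $D$ be an irreducible component of the closure of $\mathcal D$ which contains a pair with $\chi$ torsion. Let $w:D\to\X(X^\circ)$ be the second projection. Since there are finitely many such $D$, it suffices to prove the conclusion of (a) for the set $w(D)$.

\emph{The image of $D$ in $\Char(Y)$.} Let $Z$ be its closure and put $d=\dim D=\dim Z$. Let $\mathcal D_d$ be the set of points at which $\mathcal D$ has local dimension $d$. The Galois action commutes with $R^1f_*$. It therefore preserves the set of pairs in $\mathcal D$ with $\chi$ integral. Being locally analytic, it also preserves the set of such pairs in $\mathcal D_d$.

Let $S$ be the Zariski closure of the projection of $\mathcal D_d$. It has pure dimension $d$, and $Z$ is one of its components. The integral points of this projection are $\ell$-adically dense in those of $S$, so the latter form a Galois-stable set. By Theorem \ref{ThmEK}, $Z$ is a torsion coset, associated with a mixed Hodge substructure $\Lambda\subset\HH^1(Y,\Q)$.

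Let $\overline Y$ be a smooth compactification of $Y$. The weight one part $\Lambda_1=\Lambda\cap\HH^1(\overline Y,\Q)$ is equal to $a^*\HH^1(A,\Q)$, where $a:Y\to A$ is the map to a quotient of the Albanese variety of $\overline Y$.

\emph{The weight two directions.} Torsion points are Zariski dense in $Z$. We can therefore choose $(\chi,W)\in D$, with $\chi$ torsion, having a Zariski neighbourhood in which $\mathcal D$ coincides with $D$, the map $D\to Z$ is \'etale, and $w$ has constant rank. Near this point, $\mathcal D$ is the graph of an analytic map from $Z$ to $\X(X^\circ)$. As the local conjugacy classes are constant, its differential is a map
$$\mathrm dw:\Lambda\otimes\overline\Q_\ell\longrightarrow\IH^1(\ad W).$$
An open subgroup of the Galois group fixes $(\chi,W)$. It preserves the graph, and so commutes with $\mathrm dw$.

By Section \ref{SecRed}, $W$ comes from the first cohomology of a family of projective curves. Thus $\ad W$ is pure of weight $0$, and $\IH^1(\ad W)$ is pure of weight $1$ for Frobenius elements, by \cite{De80}. On the other hand, $\Lambda/\Lambda_1$ embeds in $\HH^1(Y)/\HH^1(\overline Y)$, which is pure of weight $2$. It follows that
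$$\mathrm dw(\Lambda\otimes\overline\Q_\ell)=\mathrm dw(\Lambda_1\otimes\overline\Q_\ell).$$

\emph{Conclusion.} Let $D_1\subset D$ be the component through $(\chi,W)$ of the preimage of $\chi\cdot a^*\Char(A)$. We have just shown that $w$ has the same generic rank on $D_1$ and on $D$. Hence $w(D)$ lies in the Zariski closure of $w(D_1)$.

The pairs in $D_1\cap\mathcal D$ with a torsion character are Zariski dense in $D_1$. Apply Theorem \ref{ThmAb} with $U=L_\chi$. After a finite base change, the images of these pairs lie in the union of a finite set and of finitely many pulled-back reflection families. This union is Zariski closed, by Proposition \ref{PropLoc}(a). It therefore contains the whole of $w(D)$.\qed

\begin{thebibliography}{99}
\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{CJ} J. A. Chen, Z. Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. 736 (2018).
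\bibitem{CS} K. Corlette, C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. 144 (2008).
\bibitem{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{De87} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete groups in geometry and analysis, Progr. Math. 67 (1987).
\bibitem{EKZ} A. Eskin, M. Kontsevich, A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).
\bibitem{EK} H. Esnault, M. Kerz, \emph{Arithmetic subspaces of moduli spaces of rank one local systems}, Camb. J. Math. 8 (2020).
\bibitem{GK} D. Gabai, W. Kazez, \emph{The classification of maps of surfaces}, Invent. Math. 90 (1987).
\bibitem{GP} S. Ghazouani, L. Pirio, \emph{Moduli spaces of flat tori and elliptic hypergeometric functions}, M\'em. Soc. Math. Fr. 164 (2020).
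\bibitem{HL} V. Heu, F. Loray, \emph{Flat rank 2 vector bundles on genus 2 curves}, arXiv preprint (2014); Mem. Amer. Math. Soc. 259 (2019).
\bibitem{Ji} M. Jimbo, \emph{Monodromy problem and the boundary condition for some Painlev\'e equations}, Publ. RIMS 18 (1982).
\bibitem{KKZ} A. Kokotov, D. Korotkin, P. Zograf, \emph{Isomonodromic tau function on the space of admissible covers}, Adv. Math. 227 (2011).
\bibitem{KS} D. Korotkin, H. Samtleben, \emph{On the quantization of isomonodromic deformations on the torus}, Internat. J. Modern Phys. A 12 (1997).
\bibitem{KW} T. Kr\"amer, R. Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. 24 (2015).
\bibitem{Lam} Y. H. J. Lam, \emph{Motivic local systems on curves and Maeda's conjecture}, arXiv:2211.06120.
\bibitem{LLL} Y. H. J. Lam, A. Landesman, D. Litt, \emph{Finite braid group orbits on $\mathrm{SL}_2$-character varieties}, arXiv:2308.01376.
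\bibitem{LL} Y. H. J. Lam, D. Litt, \emph{Geometric local systems on the projective line minus four points}, arXiv:2305.11314.
\bibitem{LaLi} A. Landesman, D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024).
\bibitem{LS} B. Lawrence, W. Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, arXiv:2004.09046.
\bibitem{LT} G. Lehrer, D. Taylor, \emph{Unitary reflection groups}, Cambridge University Press (2009).
\bibitem{MW} T. Mano, H. Watanabe, \emph{Twisted cohomology and homology groups associated to the Riemann--Wirtinger integral}, Proc. Amer. Math. Soc. 140 (2012).
\bibitem{MS} V. Mehta, C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980).
\bibitem{Sa} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem{Sch} C. Schnell, \emph{Holonomic D-modules on abelian varieties}, Publ. Math. IH\'ES 121 (2015).
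\bibitem{Zu} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).
\end{thebibliography}

\end{document}
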